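\documentclass[a4paper,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eR}{\overline{\R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\setm}{\setminus}
\newcommand{\bdy}{\partial}
\newcommand{\bdyE}{\partial_{\rm Ext}\Psi}
\newcommand{\bdyP}{\partial_{P}\Psi}
\newcommand{\uP}{\overline{P}{}^{\rm Ext}}
\newcommand{\lP}{\underline{P}{}^{\rm Ext}}
\newcommand{\EP}{P^{\rm Ext}}
\newcommand{\uS}{\overline{S}}
\newcommand{\lS}{\underline{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Cbdd}{C_{\rm bdd}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Explicit barriers for $p$-harmonic functions\\ on the topologist's comb}
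\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}.
We give a short proof of A.~Bj\"orn's theorem that boundary data on the
topologist's comb which are bounded and continuous on the prime end boundary
are resolutive for the $p$-Laplacian, and that their values at the
inaccessible points do not affect the Perron solution.
The proof rests on one explicit $p$-superharmonic function.
It uses no capacities, and treats all $1<p<\infty$ and all values at the
inaccessible points, finite or not, at the same time.
}

\section{Introduction}

Fix $1<p<\infty$. A function is \emph{$p$-harmonic} if it is continuous and
satisfies
\[
    \Delta_p u:=\Div(|\nabla u|^{p-2}\nabla u)=0
\]
in the weak sense. The Dirichlet problem asks for such a function in a bounded
domain, with given boundary data $f$. Perron's method offers two candidates, an
upper and a lower solution. If they agree, then $f$ is called
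\emph{resolutive} and the common function is written $Pf$. Since the equation
is nonlinear for $p\ne2$, there is no representing measure to tell us which
parts of the boundary can be ignored.

We consider this question for the topologist's comb
\[
    \Psi=((-1,1)\times(0,2))\setm\bigcup_{j=0}^\infty([0,1]\times\{2^{-j}\}).
\]
Its teeth accumulate on the segment $I=(0,1]\times\{0\}$, whose points cannot
be reached by curves from within $\Psi$. Write $\eR=[-\infty,\infty]$.
The following result is due to Bj\"orn~\cite[Theorem~1.1]{ABcomb}.

\begin{thm}\label{thm-intro}
If $f:\bdy\Psi\to\eR$ is bounded and continuous when restricted to
$\bdy\Psi\setm I$, then $f$ is resolutive. Moreover, $Ph=Pf$ for every
$h:\bdy\Psi\to\eR$ which agrees with $f$ outside $I$.
\end{thm}

The main result of \cite{ABcomb}, Theorem~5.1 there, is stronger, as it allows
different data on the two sides of each tooth and identifies the solution with
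a Perron solution for the prime end boundary. We prove this stronger form, as
Theorem~\ref{thm-main} below. The further extension to data with jumps,
\cite[Theorem~6.1]{ABcomb}, is not treated here.

The proof in \cite{ABcomb} obtains boundary regularity from the Wiener
criterion and then appeals to three earlier invariance theorems. To change the
data at the origin it uses
Bj\"orn--Bj\"orn--Shanmugalingam~\cite[Theorem~6.1]{BBS2} when $p\le2$ and
Bj\"orn~\cite[Theorem~6.3]{ABjump} when $p>2$. For data which are unbounded on
$I$ it also uses Bj\"orn--Bj\"orn--Shanmugalingam~\cite[Theorem~11.2]{BBSdir},
together with the fact that $I$ is a null set for a capacity introduced in
that paper. Perturbations at single points were also studied by
Kim~\cite{Kim}, using tug-of-war games. Later resolutivity and invariance
results for general domains are due to Estep--Shanmugalingam~\cite{ES},
Adamowicz--Shanmugalingam~\cite{AS} and
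Bj\"orn--Bj\"orn--Sj\"odin~\cite{BBSj}. They are based on capacities and put
other conditions on the data, such as Lipschitz continuity in the Mazurkiewicz
distance or Sobolev-resolutivity.

None of these results is needed below. We use only basic properties of
$p$-superharmonic functions, as found in
Heinonen--Kilpel\"ainen--Martio~\cite{HKM}, and the function
\[
    \log(r+1/r)-K\theta^2
\]
in polar coordinates, which is $p$-superharmonic for large $K$. Its level
curves run across the gaps between the teeth. It can therefore be replaced by a
constant in the far part of each narrow gap, and these constants tend to
infinity. This gives a barrier which dominates arbitrary data on $I$.

The definitions, and the idea behind the comparison principle in
Lemma~\ref{lem-comp}, are taken from \cite{ABcomb}. Deducing resolutivity from
barriers and comparison is classical, see \cite[Chapter~9]{HKM}. Separation of
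polar variables for the $p$-Laplacian goes back to Krol$'$~\cite{Krol} and
Aronsson~\cite{Aronsson}, and functions of the polar angle play a central role
in \cite{ABjump}. Families of barriers, in place of a single one, are familiar
from the parabolic theory, see
Bj\"orn--Bj\"orn--Gianazza--Parviainen~\cite{BBGP}. What this note contributes
is the construction in Section~\ref{sect-reg}.

Sections~\ref{sect-comb} and~\ref{sect-Perron} describe the boundaries of the
comb and the associated Perron solutions. In Section~\ref{sect-reg} we build
the barriers and estimate the upper solution near the boundary. The theorems
are deduced in Section~\ref{sect-main}.

\section{The comb and its boundaries}
\label{sect-comb}

For $j=0,1,\ldots$, we call
\[
    R_j=(0,1)\times(2^{-j},2^{1-j})
    \quad\text{and}\quad
    D_j=\{0\}\times(2^{-j},2^{1-j})=\Psi\cap\bdy R_j
\]
the $j$th \emph{room} and its \emph{door}. As in \cite{ABcomb}, the two sides
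of each tooth are separated by turning the rooms about the $z_2$-axis through
different angles. For $z=(z_1,z_2)\in\Psi$, put
\[
    F(z)=\begin{cases}
       (z_1,z_2,0), & \text{if } z_1\le0,\\
       (z_1\cos 2^{-j},z_2,z_1\sin 2^{-j}), & \text{if } z\in R_j.
    \end{cases}
\]
Let $X$ be the closure of $F(\Psi)$ in $\R^3$, with the distance $d$ inherited
from $\R^3$, and identify $\Psi$ with $F(\Psi)$. The compact space $X$ is the
union of the closed left half of the comb, the closed turned rooms, and a copy
of $\bar I$, which we identify with $\bar I$. Turning the rooms back gives a
continuous map $\Phi:X\to\overline{\Psi}$. The \emph{extended boundary} and the
\emph{prime end boundary} are
\[
    \bdyE=X\setm\Psi \quad\text{and}\quad \bdyP=\bdyE\setm I.
\]
Note that $0\in\bdyP$. We write $\Cbdd(\bdyP)$ for the bounded continuous
functions on $\bdyP$. For $x\in\bdyE$, limits as $z\to x$ are taken with
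respect to $d$ and through points $z\in\Psi$.

Two features of $d$ will be used. First, $d(z,0)=|z|$ for $z\in\Psi$. Second,
if $x\in\bdyP\setm\{0\}$ and $\delta>0$ is small, then
\begin{equation}\label{eq-sector}
    G(x,\delta):=\{z\in\Psi: d(z,x)<\delta\}
\end{equation}
is a quarter disc, a half disc or a disc slit along a radius, with centre
$\Phi(x)$ and radius $\delta$, and $d(z,x)=|z-\Phi(x)|$ there. Indeed, either
$x$ lies on the $z_2$-axis, which is fixed by all the rotations, or a
neighbourhood of $x$ in $X$ lies in just one of the closed rectangles above.
Thus $G(x,\delta)$ carries polar coordinates $(r,\theta)$ with $r=d(z,x)$ and
$0<\theta<2\pi$.

\section{Perron solutions}
\label{sect-Perron}

A lower semicontinuous function $u\not\equiv\infty$ from a domain $\Omega$ to
$(-\infty,\infty]$ is \emph{$p$-superharmonic} if, for all domains
$G\Subset\Omega$, it majorizes in $G$ every $p$-harmonic function in
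$C(\overline G)$ that it majorizes on $\bdy G$. We say that $v$ is
\emph{$p$-subharmonic} if $-v$ is $p$-superharmonic. The following facts are in
\cite[Chapters~6 and~7]{HKM}.
\begin{enumerate}
\item
Being $p$-superharmonic is a local property. It is preserved by taking the
minimum of two functions, adding a constant and multiplying by a positive
constant. A $C^2$ function with $\nabla u\ne0$ and $\Delta_pu\le0$ is
$p$-superharmonic.
\item\label{it-comp}
If $u$ is $p$-superharmonic and $v$ is $p$-subharmonic in $\Omega$, and
$v\le u$ on the boundary of an open set $G\Subset\Omega$, then $v\le u$ in $G$.
\item\label{it-Poisson}
If $u$ is $p$-superharmonic in $\Omega$ and $B\Subset\Omega$ is a disc, then
the Poisson modification $u_B\le u$ is $p$-superharmonic in $\Omega$,
$p$-harmonic in $B$ and equal to $u$ outside $B$. It depends monotonically
on $u$.
\item\label{it-Harnack}
The limit of a decreasing sequence of $p$-harmonic functions in a domain is
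$p$-harmonic or identically $-\infty$.
\end{enumerate}

\begin{deff}
For $f:\bdyE\to\eR$, the class $\UU_f$ consists of those $p$-superharmonic
functions $u$ in $\Psi$ which are bounded below and satisfy
\begin{equation}\label{eq-upper}
    \liminf_{z\to x}u(z)\ge f(x)
\end{equation}
for every $x\in\bdyE$. Put
\[
    \uP f=\inf_{u\in\UU_f}u \quad\text{and}\quad \lP f=-\uP(-f),
\]
where $\inf\emptyset=\infty$. The functions $\uS f$ and $\lS f$ are defined in
the same way, except that \eqref{eq-upper} is only required for $x\in\bdyP$.
When $\uP f=\lP f$ we call $f$ \emph{$\EP$-resolutive} and write $\EP f$ for
this function, and likewise for $S$. Using $\bdy\Psi$ and Euclidean limits
instead gives the ordinary Perron solutions of Theorem~\ref{thm-intro}.
\end{deff}

The next lemma is Perron's theorem, \cite[Theorem~9.2]{HKM}. We recall the
usual argument, to show that the choice of boundary plays no role.

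\begin{lem}\label{lem-Perron}
Each of $\uP f$ and $\lP f$ is $p$-harmonic or identically $\pm\infty$.
\end{lem}

\begin{proof}
It is enough to consider $\uP f$, with $\UU_f\ne\emptyset$. Let $B\Subset\Psi$
be a disc. The class $\UU_f$ is closed under minima and under $u\mapsto u_B$.
Choose a decreasing sequence in $\UU_f$ converging to $\uP f$ on a countable
dense subset $Q$ of $B$. By \ref{it-Poisson} and \ref{it-Harnack}, its Poisson
modifications decrease in $B$ to a function $g\ge\uP f$ which is $p$-harmonic
or identically $-\infty$, and $g=\uP f$ on $Q$. If $u\in\UU_f$, then $u_B\ge g$
on $Q$, so $u\ge u_B\ge g$ in $B$ by continuity. Hence $\uP f=g$ in $B$, and
the lemma follows since $\Psi$ is connected.
\end{proof}

The comparison principle needs no hypothesis on $I$, because the origin
controls the doors of all the narrow rooms. This was observed in
\cite[Theorem~3.3]{ABcomb}. Here we derive it directly from \ref{it-comp}.

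\begin{lem}\label{lem-comp}
Let $u$ be $p$-superharmonic and $v$ be $p$-subharmonic in $\Psi$. If
\[
    \limsup_{z\to x}{(v(z)-u(z))}\le0 \quad\text{for every } x\in\bdyP,
\]
then $v\le u$ in $\Psi$.
\end{lem}

\begin{proof}
Let $y\in\Psi$ and $\eps>0$. Take $k$ so large that $y$ belongs to the open set
$\Psi_k=\Psi\setm([0,1]\times[0,2^{-k}])$ and that $v-u<\eps$ on the doors
$D_j$, $j>k$. These doors make up $\Psi\cap\bdy\Psi_k$. The set
\[
    E=\{z\in\Psi_k: v(z)-u(z)\ge\eps\}
\]
has no limit point in $\bdyP$, by assumption, and none in $I$, since $\Psi_k$
has none. As $v-u$ is upper semicontinuous, every limit point of $E$ in $\Psi$
satisfies $v-u\ge\eps$, and so lies in $E$. Thus $E$ is compact. Choose an open
set $G$ with $E\cup\{y\}\subset G\Subset\Psi_k$. Then $v\le u+\eps$ on
$\bdy G$, and \ref{it-comp} gives $v(y)\le u(y)+\eps$. Now let $\eps\to0$.
\end{proof}

If $f$ is finite on $\bdyP$, then Lemma~\ref{lem-comp} applies whenever $u$
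competes for $\uS f$ and $-v$ competes for $\uS(-f)$. This gives the middle
inequality in
\begin{equation}\label{eq-chain}
    \lP f\le\lS f\le\uS f\le\uP f,
\end{equation}
while the outer ones follow from the definitions.

\section{Barriers and boundary regularity}
\label{sect-reg}

Let $K=p/{\min\{1,p-1\}}\ge2$ and $A=51K$, and define
\[
    w(r,\theta)=\log(r+1/r)+K(50-\theta^2),
    \quad r>0,\ 0<\theta<2\pi.
\]
The number $50>4\pi^2+1$ only serves to ensure the first of the estimates
\begin{equation}\label{eq-w}
    w(r,\theta)>1+|{\log r}| \quad\text{and}\quad w(1,\theta)<A.
\end{equation}

\begin{lem}\label{lem-w}
The function $re^{i\theta}\mapsto w(r,\theta)$ is $p$-superharmonic in the slit
plane $0<\theta<2\pi$.
\end{lem}

\begin{proof}
In terms of $t=\log r$ we have $w=\log(2\cosh t)+K(50-\theta^2)$, so
\[
    |w_t|\le1,\quad 0<w_{tt}\le1,\quad w_{t\theta}=0,\quad
    w_\theta\ne0 \quad\text{and}\quad w_{\theta\theta}=-2K.
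\]
Put $q=(w_t^2+w_\theta^2)^{1/2}>0$. Then $|\nabla w|=e^{-t}q$ and
\begin{align*}
    r^2\Delta_pw
    &=\partial_t\bigl(e^{(2-p)t}q^{p-2}w_t\bigr)
      +\partial_\theta\bigl(e^{(2-p)t}q^{p-2}w_\theta\bigr)\\
    &=e^{(2-p)t}q^{p-2}\bigl((2-p)w_t+\alpha w_{tt}+\beta w_{\theta\theta}\bigr),
\end{align*}
where $\alpha=1+(p-2)w_t^2/q^2$ and $\beta=1+(p-2)w_\theta^2/q^2$ both lie
between $1$ and $p-1$. The last bracket is therefore at most
$p+p-2K\min\{1,p-1\}=0$.
\end{proof}

Since the equation is invariant under similarities, $w(r/s,\theta)$ is also
$p$-superharmonic, for any $s>0$ and any choice of pole and polar axis.

We now adapt $w$ to the comb. A function which tends to $\infty$ at all points
of $I$ cannot tend to $0$ at the origin. Instead of a single barrier there, we
therefore construct one for each point $y$ at which an estimate is wanted.

\begin{lem}\label{lem-V}
For every $y\in\Psi$ there is a $p$-superharmonic function $V_y\ge1$ in $\Psi$
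which tends to $\infty$ at every point of $I$, is bounded near every point of
$\bdyP\setm\{0\}$, and satisfies
\[
    V_y(y)\le A \quad\text{and}\quad
    V_y(z)\ge\log\frac{|z|}{|y|}\quad\text{for } z\in\Psi.
\]
\end{lem}

\begin{proof}
Let $W(z)=w(|z|/|y|,\arg z)$, where $0<\arg z<\pi$. For $j\ge1$ we compare $W$
on the door $D_j$ with $W$ on the cross-cut $\Gamma_j=\{z\in R_j:z_1=z_2\}$,
see Figure~\ref{fig-room}. On $D_j\cup\Gamma_j$ we have
$2^{-j}<|z|<2^{3/2-j}$. Since $|w_t|\le1$, the radial term of $W$ varies there
by at most $\frac32\log2<2$. The angular term is larger on $\Gamma_j$ than on
$D_j$ by $K(\pi^2/4-\pi^2/16)>3$. Hence there are numbers $c_j$ with
\begin{equation}\label{eq-cj}
    \sup_{D_j}W<c_j<\inf_{\Gamma_j}W.
\end{equation}
By \eqref{eq-w}, $c_j>1$ and $c_j\to\infty$. Choose $J\ge1$ such that
$y\notin R_j$ and $c_j\ge\log(3/|y|)$ for all $j\ge J$, and let
\[
    V_y(z)=\begin{cases}
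       \min\{W(z),c_j\}, & \text{if } z\in R_j,\ j\ge J \text{ and } z_1<z_2,\\
       c_j, & \text{if } z\in R_j,\ j\ge J \text{ and } z_1\ge z_2,\\
       W(z), & \text{otherwise.}
    \end{cases}
\]
By \eqref{eq-cj}, $V_y=W$ near $D_j$ and $V_y=c_j$ near $\Gamma_j$, for
$j\ge J$. So near each point of $\Psi$, the function $V_y$ coincides with $W$,
with a constant, or with the minimum of the two. It is thus $p$-superharmonic,
by Lemma~\ref{lem-w}.

If $z$ tends to a point of $I$, then eventually $z_1>z_2$ and $z\in R_j$ with
$j\to\infty$, so $V_y(z)=c_j\to\infty$. A small neighbourhood of a point in
$\bdyP\setm\{0\}$ stays away from the origin and meets at most two rooms, so
$V_y$ is bounded there. The remaining inequalities follow from \eqref{eq-w},
the choice of $J$ and the fact that $|z|<3$ in $\Psi$.
\end{proof}

\begin{figure}[t]
\centering
\setlength{\unitlength}{1mm}
\begin{picture}(104,38)(-18,-2)
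\thicklines
\put(0,16){\line(1,0){84}}
\put(0,32){\line(1,0){84}}
\put(84,16){\line(0,1){16}}
\thinlines
\multiput(0,16)(0,2){8}{\line(0,1){1}}
\put(16,16){\line(1,1){16}}
\put(-16,0){\line(1,0){100}}
\put(0,0){\circle*{1}}
\put(-1,1.5){$0$}
\put(44,1.5){$I$}
\put(-6,18){$D_j$}
\put(22,18){$\Gamma_j$}
\put(-14,26){$W$}
\put(3,26){$\min\{W,c_j\}$}
\put(52,26){$c_j$}
\end{picture}
\caption{\label{fig-room}The function $V_y$ in a room $R_j$ with $j\ge J$.}
\end{figure}

\begin{prop}\label{prop-reg}
If $f:\bdyE\to\eR$ and $f|_{\bdyP}\in\Cbdd(\bdyP)$, then
\[
    \limsup_{y\to x}\uP f(y)\le f(x) \quad\text{for every } x\in\bdyP.
\]
\end{prop}

\begin{proof}
After adding a constant to $f$ and multiplying by a positive constant, we have
$f(x)=0$ and $f\le1$ on $\bdyP$. Let $\eps>0$, and take $\delta>0$ such that
$f(\xi)\le\eps$ whenever $\xi\in\bdyP$ and $d(\xi,x)\le\delta$. For $y\in\Psi$
with $s:=d(y,x)<\delta$, we shall find a positive $p$-superharmonic function
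$u$ in $\Psi$ which tends to $\infty$ at every point of $I$ and satisfies
\begin{equation}\label{eq-u}
    u(z)\ge1 \text{ when } d(z,x)\ge\delta,
    \qquad
    u(y)\le\frac{C}{\log(\delta/s)},
\end{equation}
with $C$ independent of $y$. Then $u+\eps\in\UU_f$, whatever the values of $f$
on $I$ are. Hence $\uP f(y)\le\eps+C/{\log(\delta/s)}$, and the result follows
on letting first $y\to x$ and then $\eps\to0$.

\medskip
\emph{Case} 1. $x=0$.
By Lemma~\ref{lem-V}, we can take $u=V_y/{\log(\delta/s)}$ and $C=A$.

\medskip
\emph{Case} 2. $x\ne0$.
Fix any one of the functions from Lemma~\ref{lem-V}, independently of $y$, and
call it $V$. We may assume that $\delta<d(x,\bar I)$ is so small that
$G=G(x,\delta)$ is a sector as in \eqref{eq-sector} and that
$L:=\sup_GV<\infty$. Using the polar coordinates of $G$, let
\[
    u=\begin{cases}
       \displaystyle\min\biggl\{V,\frac{Lw(r/s,\theta)}{\log(\delta/s)}\biggr\}
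           & \text{in } G,\\[3mm]
       V & \text{in } \Psi\setm G.
    \end{cases}
\]
If $r>\delta/2$, then $w(r/s,\theta)>\log(\delta/s)$ by \eqref{eq-w}. Thus
$u=V$ wherever $d(z,x)>\delta/2$. It follows that $u$ is $p$-superharmonic in
$\Psi$, tends to $\infty$ at every point of $I$, and satisfies \eqref{eq-u}
with $C=LA$.
\end{proof}

\section{The main result}
\label{sect-main}

We can now prove Theorem~5.1 of Bj\"orn~\cite{ABcomb}.

\begin{thm}\label{thm-main}
Every $f:\bdyE\to\eR$ with $f|_{\bdyP}\in\Cbdd(\bdyP)$ is both $\EP$- and
$S$-resolutive, and $\EP f=Sf$. Consequently, if $h:\bdyE\to\eR$ agrees with
$f$ on $\bdyP$, then
\[
    \EP h=Sh=Sf=\EP f.
\]
\end{thm}

\begin{proof}
Proposition~\ref{prop-reg}, applied to $f$ and to $-f$, shows that
\[
    \limsup_{y\to x}\uP f(y)\le f(x)\le\liminf_{y\to x}\lP f(y)
    \quad\text{for every } x\in\bdyP.
\]
Since $\lP f\le\uP f$, neither function is identically $\pm\infty$, so both are
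$p$-harmonic by Lemma~\ref{lem-Perron}. Lemma~\ref{lem-comp} now gives
$\uP f\le\lP f$, and hence equality holds throughout \eqref{eq-chain}. The same
applies to $h$, and $Sh=Sf$ because the definition of $S$ does not involve the
values on $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-intro}]
As $X$ is compact and $\Phi$ is continuous, the ordinary upper class of a
function $f:\bdy\Psi\to\eR$ is $\UU_{f\circ\Phi}$. Since
$\Phi(\bdyP)=\bdy\Psi\setm I$, Theorem~\ref{thm-main} applies to $f\circ\Phi$
and $h\circ\Phi$.
\end{proof}

\end{document}
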